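\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\vV}{\vec{V}}

\begin{document}

\title[A short proof for Fill's algorithm on general chains]
{A short proof of correctness for Fill's perfect sampling algorithm
on general chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the extension of Fill's algorithm due to Fill,
Machida, Murdoch, and Rosenthal (2000) is exact and interruptible on a general
state space. Each step of the algorithm composes a density with the map just
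imputed, so once the composite map is constant, the density is constant too.
The same formula covers conservative detection of coalescence and the
growing-window form of the algorithm, and it yields the known relation with
coupling from the past.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Markov chain Monte Carlo draws from a distribution~$\pi$ by running a chain
whose kernel~$K$ preserves~$\pi$ (see, e.g., Tierney~\cite{Tierney}). A run of
fixed length gives only an approximate sample, and the error is often hard to
bound. Propp and Wilson~\cite{PW} showed how to remove the error by
\emph{coupling from the past} (CFTP). The output of CFTP may depend on its
running time, however, so a user who abandons long runs can bias the sample.

Fill~\cite{Fill} devised an exact sampler for finite monotone chains that is
\emph{interruptible}: its output is independent of the number of steps taken.
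After extensions by M{\o}ller and Schladitz~\cite{MS},
Th\"onnes~\cite{Thonnes}, and Murdoch and Rosenthal~\cite{MR}, the method was
established for general chains by Fill, Machida, Murdoch, and Rosenthal, in an
extended abstract~\cite{FMMRshort} and a full paper~\cite{FMMR}. Their proof
analyzes a stationary forward chain and then transfers the conclusion, through
conditional distributions, to the experiment that is actually simulated. Here
we compute the law of that experiment directly, by a one-line induction.

Represent a step of~$K$ as $x\mapsto\phi_U(x)$, where the noise~$U$ has
law~$\mu$, and let~$\Kt$ be the time-reversal of~$K$. For a \emph{word}
$v=(v_1,\dots,v_t)$ of noise values, put
\[
\phi_v:=\phi_{v_1}\circ\cdots\circ\phi_{v_t},
\]
and say that~$v$ \emph{coalesces} if the map~$\phi_v$ is constant. The
algorithm of~\cite{FMMRshort} is as follows; its terms are made precise in
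Section~\ref{kernels}.

\begin{algorithm}
\label{alg}
Pick a length~$t$ and a law $\nu\ll\pi$, and draw $Z_0\sim\nu$. For
$s=1,\dots,t$, draw $Z_s$ from $\Kt(Z_{s-1},\cdot)$, and then \emph{impute}~$V_s$
from the conditional law of~$U$ given that $\phi_U$ sends $Z_s$ to~$Z_{s-1}$.
If the word $\vV_t:=(V_1,\dots,V_t)$ coalesces, declare success and output
$W:=Z_t$. Otherwise make another attempt with fresh randomness, changing $t$
and~$\nu$ if desired.
\end{algorithm}

\begin{theorem}[Fill, Machida, Murdoch, and Rosenthal]
\label{main}
Conditionally on the eventual success of Algorithm~\ref{alg}, the output~$W$
has law~$\pi$ and is independent of the list of words imputed during the run.
In particular, it is independent of the number of Markov chain steps taken.
\end{theorem}

The idea of the proof is this. Initially the state has density $h=d\nu/d\pi$
with respect to~$\pi$. After one step, given the imputed noise, its density is
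proportional to $h\circ\phi_{V_1}$. After two steps it is proportional to
$h\circ\phi_{V_1}\circ\phi_{V_2}$, and so on. When the word coalesces, the
density is constant; that is, the state has law~$\pi$.

\begin{remark}
(a)~The proof works on arbitrary measurable spaces, provided only that the
algorithm is defined. It requires no monotonicity, reversibility,
irreducibility, or transition densities.

(b)~We number variables in the order in which they are generated. Our $Z_s$
and~$V_s$ are $\mathbf{X}_{t-s}$ and $\mathbf{U}_{t-s+1}$ in~\cite{FMMRshort}.
\end{remark}

Section~\ref{details} gives the definitions, the proof (all of it in
Section~\ref{proof}), and an example. Section~\ref{variants} treats
conservative detection of coalescence and deterministic starting states. In
Section~\ref{relatives} we compare the proof with earlier ones, apply it to the
growing-window algorithm, and recover the link with CFTP.

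\section{Correctness of Algorithm 1.1}
\label{details}

\subsection{The setting}
\label{kernels}

This subsection only defines the algorithm. An identity written with
differentials is an identity of measures on the relevant product space.
\medskip

\emph{The chain:\/} Let $(\Xc,\Bc,\pi)$ and $(\Uc,\Fc,\mu)$ be probability
spaces, and let $(x,u)\mapsto\phi_u(x)$ be a measurable map from
$\Xc\times\Uc$ to~$\Xc$. The kernel $K(x,B):=\mu\{u:\phi_u(x)\in B\}$ is
assumed to preserve~$\pi$. We write $\mu^t$ for product measure on~$\Uc^t$.
For the empty word, $\phi_v$ is the identity.
\medskip

\emph{The reversal~$\Kt$:\/} This is a Markov kernel on~$\Xc$ such that
\begin{equation}
\label{reversal}
\pi(dy)\,\Kt(y,dx)=\pi(dx)\,K(x,dy).
\end{equation}

\emph{The imputation kernel~$M$:\/} This is a conditional law $M(x,y;\cdot)$ of
the noise given a transition from~$x$ to~$y$. By definition, it is a Markov
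kernel from $\Xc\times\Xc$ to~$\Uc$ such that
\begin{equation}
\label{impute}
\pi(dx)\,K(x,dy)\,M(x,y;du)=\pi(dx)\,\mu(du)\,\delta_{\phi_u(x)}(dy).
\end{equation}
Both kernels exist when $\Xc$ and~$\Uc$ are standard Borel, and any versions
may be used.
\medskip

\emph{One attempt:\/} Given everything drawn so far, the algorithm draws
$(Z_s,V_s)$ from $R(Z_{s-1};\cdot)$, where
\[
R(y;dx,du):=\Kt(y,dx)\,M(x,y;du).
\]
It accepts if $\vV_t$ lies in the set $C_t\subseteq\Uc^t$ of coalescing words.
We take $C_t$ to be measurable; Remark~\ref{tech}(b) shows that this costs
nothing on standard Borel spaces.

\subsection{The density formula and the proof}
\label{proof}

By \eqref{reversal} and then~\eqref{impute},
\begin{equation}
\label{flip}
\pi(dy)\,R(y;dx,du)=\pi(dx)\,\mu(du)\,\delta_{\phi_u(x)}(dy).
\end{equation}
This is the only property of the two kernels that we use.

\begin{lemma}
\label{density}
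If $Z_0$ has density~$h$ with respect to~$\pi$, then for every $t\ge0$
\begin{equation}
\label{formula}
P(\vV_t\in dv,\ Z_t\in dx)=h(\phi_v(x))\,\mu^t(dv)\,\pi(dx).
\end{equation}
\end{lemma}

\begin{proof}
The case $t=0$ is the hypothesis. If \eqref{formula} holds for~$t$, then by
Tonelli's theorem and~\eqref{flip} the law of $(\vV_t,V_{t+1},Z_{t+1})$ is
\[
\mu^t(dv)\int_{y\in\Xc}h(\phi_v(y))\,\pi(dy)\,R(y;dx,du)
=h\bigl(\phi_v(\phi_u(x))\bigr)\,\mu^t(dv)\,\mu(du)\,\pi(dx).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $v\in C_t$, the density in~\eqref{formula} does not depend on~$x$. So for
measurable $A\subseteq C_t$ and $B\in\Bc$, its integral over $A\times B$ is
$\pi(B)$ times its integral over $A\times\Xc$:
\begin{equation}
\label{product}
P(\vV_t\in A,\ Z_t\in B)=P(\vV_t\in A)\,\pi(B).
\end{equation}
This is the theorem for a single attempt.

For the whole run, let $H$ be the list of imputed words and $G$ a measurable
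set of lists. Condition on all that precedes the $k$th attempt, including the
choice of its $t$ and~$\nu$. If that attempt is made, the event
$\{\text{it succeeds and }H\in G\}$ takes the form $\{\vV_t\in A\}$ with
$A\subseteq C_t$ measurable. Applying~\eqref{product}, averaging over the past,
and summing over~$k$, we get
\[
P(\text{success},\ H\in G,\ W\in B)=P(\text{success},\ H\in G)\,\pi(B).\qedhere
\]
\end{proof}

\begin{remark}
\label{tech}
(a)~In \cite{FMMRshort,FMMR} the whole path is drawn first, and the noise values
are then imputed independently. Either order produces the law
$\nu(dz_0)\prod_{s=1}^tR(z_{s-1};dz_s,dv_s)$, so the algorithms are the same.

The imputation is also described in~\cite{FMMRshort} as one draw from the
conditional law of all the noise given the whole path of a stationary chain.
This too is the same. For $\nu=\pi$, applying~\eqref{flip} $t$~times turns the
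product above into
$\pi(dz_t)\prod_{s=1}^t\mu(dv_s)\,\delta_{\phi_{v_s}(z_s)}(dz_{s-1})$, the law
of a stationary chain and its noise. Hence $\prod_sM(z_s,z_{s-1};dv_s)$ is a
version of that conditional law, and since $\nu\ll\pi$ the choice of version
does not matter.

(b)~If $\Xc$ and~$\Uc$ are standard Borel, the complement of~$C_t$ is a
projection of the Borel set $\{(v,x,x'):\phi_v(x)\ne\phi_v(x')\}$. Such
projections are measurable for the completion of every Borel probability
measure \cite[Theorem~21.10]{Kechris}. Thus $C_t$ differs from a Borel subset
of itself by a $\mu^t$-null set. By~\eqref{formula}, $\vV_t$ almost surely
avoids that null set, so we may use the Borel subset in place of~$C_t$.
\end{remark}

\subsection{A three-state example}
\label{toy}

We borrow an example from \cite[Section~3.3]{FMMRshort}. Let $\pi$ be uniform on
$\{0,1,2\}$, let $\mu$ be uniform on $\{0,1\}$, and put
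$\phi_0(x)=\max(x-1,0)$ and $\phi_1(x)=\min(x+1,2)$. For $t=2$ the values
$\phi_v(x)$ are
\[
\begin{array}{c|ccc}
v & x=0 & x=1 & x=2\\ \hline
(0,0)&0&0&0\\
(0,1)&0&1&1\\
(1,0)&1&1&2\\
(1,1)&2&2&2
\end{array}
\]
Start at $Z_0=z$, so that $h=3\cdot\mathbf{1}_{\{z\}}$. According
to~\eqref{formula}, an attempt picks uniformly one of the four cells
containing~$z$. It accepts if the row of that cell is constant, and it outputs
the column. A constant row meets each column once, so the output is uniform.
The acceptance probabilities for $z=0,1,2$ are $3/4$, $0$, $3/4$, as found
in~\cite{FMMRshort}.

\section{Conservative detection and deterministic starts}
\label{variants}

\subsection{Detecting coalescence}
\label{detection}

In practice one tests only a sufficient condition for coalescence, and accepts
when $\vV_t\in A_t$ for some measurable $A_t\subseteq C_t$. The detection events
of \cite[Section~4]{FMMRshort}, including those given by bounding processes, are
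of this form. For instance, if every $\phi_u$ preserves a partial order with
least element~$\hat0$ and greatest element~$\hat1$, one tests whether
$\phi_v(\hat0)=\phi_v(\hat1)$. Since \eqref{product} holds for every measurable
subset of~$C_t$, Theorem~\ref{main} and its proof apply unchanged to all such
tests.

\begin{remark}
The proof used coalescence only to make $h\circ\phi_v$ constant. One may
therefore accept on any measurable set of words for which $h\circ\phi_v$ is
$\pi$-a.e.\ constant. By~\eqref{formula}, these are, up to a null set, exactly
the words given which $Z_t$ has law~$\pi$.
\end{remark}

\subsection{Starting from a point}
\label{point}

Write $P_z$ for the law of an attempt with $Z_0=z$.

\begin{corollary}
\label{ae}
Let $\Bc$ be countably generated, and fix measurable sets $A_t\subseteq C_t$.
For all~$z$ outside a single $\pi$-null set,
\[
P_z(\vV_t\in A_t,\ Z_t\in B)=P_z(\vV_t\in A_t)\,\pi(B)
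\qquad\text{for all $t$ and all $B\in\Bc$.}
\]
\end{corollary}

\begin{proof}
Fix $t$ and~$B$. The difference of the two sides is a bounded measurable
function of~$z$. By~\eqref{product} it integrates to zero against every
$\nu\ll\pi$, so it vanishes $\pi$-a.e. Discard the exceptional sets for all~$t$
and all~$B$ in a countable algebra generating~$\Bc$. For each remaining~$z$ the
two sides are finite measures in~$B$ that agree on the algebra, and hence
on~$\Bc$.
\end{proof}

For starting points outside this null set, summing over attempts as before
shows that, given success, the output has law~$\pi$ and is independent of the
lengths of the attempts. On a discrete space, every~$z$ with $\pi\{z\}>0$
qualifies. On a separable metric space, every point of the support of~$\pi$
qualifies if the left side above is continuous in~$z$ for each $t$ and~$B$.

\section{Earlier proofs, a growing window, and CFTP}
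\label{relatives}

\subsection{Comparison with earlier proofs}
\label{comparison}

The earlier proofs known to us are of two kinds. For expositions of the
algorithm, see Kendall~\cite{Kendall}, Huber~\cite{Huber}, and Craiu and
Meng~\cite{CM}.
\medskip

\emph{Rejection sampling:\/} One regards $Z_t$ as a proposal from
$\Kt^t(z,\cdot)$. One then computes the conditional probability of coalescence
given both ends of the path, and uses $t$-step reversal to recognize it as a
multiple of the required likelihood ratio. For discrete spaces, see
Fill~\cite{Fill}, Casella, Lavine, and Robert~\cite{CLR}, and Dobrow and Fill
\cite[Section~2]{DobF}. The calculation there divides by point probabilities.
Its general form occupies Sections~2, 3.1, and~3.2 of~\cite{FMMRshort}.
\medskip

\emph{Conditioning a stationary chain:\/} In a stationary forward run, the
initial state is independent of the noise, and on coalescence the noise
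determines the final state. Conditioning on coalescence and on the final state
therefore leaves the law of the initial state unchanged. This is the informal
explanation in \cite{FMMRshort,FMMR}. To complete it, one must identify the
simulated experiment with the forward run conditioned on its final state, which
is typically a null event. That takes reversal of the whole path, factorization
of the conditional law of the noise, and a transfer between two probability
spaces; see \cite[Section~3]{FMMRshort} and \cite[Section~6]{FMMR}.
\medskip

The proof in Section~\ref{proof} needs no acceptance ratio and none of those
three steps. Its analysis of an attempt takes place on one probability space,
and the only conditional laws in it are the one-step kernels that define the
algorithm.
\medskip

\emph{What is borrowed:\/} The theorem, and the insight that coalescence makes
$Z_0$ a function of the noise, are due to \cite{FMMRshort,FMMR}. In their
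framework, the density in~\eqref{formula} would be the Radon--Nikodym derivative
between the two spaces; compare condition~(x) in \cite[Section~6.1]{FMMR}.
Following the conditional law of the state until it becomes~$\pi$ is the idea
behind the strong stationary duality of Diaconis and Fill~\cite{DiaF}, which
Fill~\cite{Fill} related to his algorithm, and behind the randomness recycler
of Fill and Huber~\cite{FH}. For a finite chain started at~$z$,
formula~\eqref{formula} says that this law is $\pi$ conditioned on
$\phi_v^{-1}(z)$. That is a set-valued dual of the kind built from random maps
by Miclo~\cite{Miclo}; Machida~\cite{Machida} uses imputed noise in a related
way for diffusions. Our contribution is only to observe that the one-step
recursion for densities gives the whole theorem, on any state space.

\subsection{The growing-window algorithm}
\label{window}

Algorithm~5.1 of~\cite{FMMRshort} extends a failed attempt instead of discarding
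it. Its justification is sketched in \cite{FMMRshort} and~\cite{FMMR}, with the
details omitted in both. Here it needs no further argument
beyond~\eqref{product}.

\begin{algorithm}
\label{grow}
Fix measurable sets $A_t\subseteq C_t$ for $t\ge0$. Draw $Z_0\sim\nu\ll\pi$,
and generate $(Z_1,V_1),(Z_2,V_2),\dots$ as in Algorithm~\ref{alg} until the
time $T:=\inf\{t:\vV_t\in A_t\}$. If $T<\infty$, output~$Z_T$.
\end{algorithm}

The basic version has $A_t=C_t$. The doubling version has $A_t=\emptyset$ unless
$t$ is a power of~$2$.

\begin{corollary}
Given $T<\infty$, the output $Z_T$ has law~$\pi$ and is independent of~$T$.
\end{corollary}

\begin{proof}
We have $\{T=t\}=\{\vV_t\in A\}$, where $A$ is the set of words in~$A_t$ with no
accepted proper prefix. So \eqref{product} reads
$P(T=t,\ Z_T\in B)=P(T=t)\,\pi(B)$.
\end{proof}

Corollary~\ref{ae}, applied to the same sets, gives this conclusion for
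$\pi$-almost every deterministic start when $\Bc$ is countably generated.

\subsection{The link with CFTP}
\label{cftp}

CFTP forms the same composite maps~$\phi_v$, but from independent noise values
of law~$\mu$. It stops at the first time~$\tau$ at which the composite is
constant, and it returns the constant value~$Y$. Integrating~\eqref{formula}
over $C_t\times\Xc$ therefore gives
\[
P(\vV_t\in C_t)=E\bigl[h(Y);\ \tau\le t\bigr].
\]
For $h\equiv1$ this is the mixture identity of \cite[Remark~3.2(c)]{FMMRshort}.
For $h=\mathbf{1}_{\{z\}}/\pi\{z\}$ it gives the success probability
$P(\tau\le t,\,Y=z)/\pi\{z\}$ of Dobrow and Fill \cite[Section~2]{DobF}.

\begin{remark}
The formula also settles termination. Suppose that $p:=\mu^m(C_m)>0$ for some
$m\ge1$; by~\eqref{formula}, this is necessary for a positive chance of
success. A word containing a coalescing block coalesces, so
$\mu^t(\Uc^t\setminus C_t)\le(1-p)^{\lfloor t/m\rfloor}$. By stationarity,
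$\phi_v(x)$ has law~$\pi$ under $\mu^t\otimes\pi$. Using $h\le c+(h-c)^+$
in~\eqref{formula}, we get, for every $c>0$,
\[
P(\vV_t\notin C_t)\le c\,(1-p)^{\lfloor t/m\rfloor}+\int(h-c)^+\,d\pi .
\]
Letting $t\to\infty$ and then $c\to\infty$ shows that the failure probability
tends to~$0$. Thus the basic and doubling versions of Algorithm~\ref{grow} stop
almost surely. So does Algorithm~\ref{alg}, if $\nu$ is fixed and the lengths
of the attempts tend to infinity.
\end{remark}

\end{document}
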